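\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1.3in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\mto}{\rightarrowtail}
\newcommand{\eto}{\mathrel{{\circ}\mkern-3mu{\rightarrow}}}
\newcommand{\efrom}{\mathrel{{\leftarrow}\mkern-3mu{\circ}}}
\newcommand{\sq}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
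\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Additivity for Combinatorial $K$-Theory via the $Q$-Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sarazola and Shapiro proved an Additivity Theorem for relative ECGW categories, a double-categorical setting for the $K$-theory of exact categories, finite sets and varieties. We give a shorter proof, starting from the axioms. It is a one-sided form of Quillen's argument with Theorem A, in which each comma category is contracted by one adjunction and one natural transformation. No simplicial homotopy has to be written down, and categories of diagrams need not be shown to be ECGW. We also deduce the Delooping, Fibration and Localization Theorems.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
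\tableofcontents

\section{Introduction}

Campbell and Zakharevich \cite{CZ} showed that Quillen's $Q$-construction makes sense for certain double categories, whose m-morphisms and e-morphisms stand in for admissible monomorphisms and epimorphisms. Finite sets and varieties are examples, with complements in place of quotients. Sarazola and Shapiro \cite{SS} strengthened the axioms to those of an \emph{ECGW category}, added weak equivalences, and established the structural theorems of Waldhausen's $K$-theory in this setting. The theorem on which the others rest is the following (Theorem~\ref{additivity}).

\begin{theorem*}[Additivity]
For a relative ECGW category $(\C,\W)$ and full ECGW subcategories $\A$ and $\B$, sending an extension $A\mto C\efrom B$ to its two ends gives a homotopy equivalence
\[wS_\bullet E(\A,\C,\B)\to wS_\bullet\A\times wS_\bullet\B.\]
\end{theorem*}

The proof in \cite{SS}, the only one we know in this generality, has two substantial parts. The first adapts McCarthy's simplicial homotopy \cite{McC}, as Campbell \cite{Cam} had done for varieties. The homotopy is specified on every entry of a staircase, and the resulting squares must be checked. The second is a theory of pushouts and ``good cubes'' \cite[Appendix A]{SS}. It supplies those checks, and it shows that diagrams in an ECGW category satisfy all the axioms again, which is needed to remove the weak equivalences.

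We return instead to Quillen's proof for exact categories \cite[\S3, Theorem 2]{Qui}. He contracts the comma categories of $QE\to Q\A\times Q\B$ by two adjunctions. One pushes an extension out along an admissible monomorphism, and the other pulls it back along an admissible epimorphism. The second is unavailable here, since the ECGW axioms guarantee pushouts only for m-morphisms. It is also unnecessary. After the first adjunction, passing from an extension to its last term is a natural transformation, and this leaves a category with a terminal object. Moreover, when morphisms of $Q$ are written with the m-part first, the first adjunction is just the universal property of the pushout. Its compatibility with e-morphisms and distinguished squares, which is the costly part of an explicit homotopy, needs no verification. All $\A$ and $\B$ are treated at once.

The argument uses so little that it applies to diagrams of any shape, once we can form their kernels, cokernels and pushouts of extensions. We need neither a theory of good cubes nor an ECGW structure on diagrams. Taking the shape to be a grid accounts for the weak equivalences. The same statement about diagrams then gives the other structural results of \cite{SS} (Theorems~\ref{delooping} and \ref{fibration}, and Localization as Corollary~\ref{localization}).

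\begin{theorem*}[Delooping]
For a relative ECGW category $(\C,\W)$, the spaces $|wS^k_\bullet\C|$, $k\geq1$, are successive deloopings of $K(\C,\W)$.
\end{theorem*}

\begin{theorem*}[Fibration]
Classes of acyclic objects $\V\subseteq\W$ in an ECGW category $\C$ give a fiber sequence of spectra $K(\W,\V)\to K(\C,\V)\to K(\C,\W)$.
\end{theorem*}

We use the definitions of \cite{SS} but none of its results. The elementary lemmas on kernels and cokernels have counterparts there, and we prove them again. The passage to grids is the version in \cite{SS} of a device of Waldhausen \cite[\S1.4]{Wal}. The comparison of $S_\bullet$ with $Q$ is due to Waldhausen \cite[\S1.9]{Wal}, and to \cite{CZ} for double categories. The deductions of Delooping and Fibration follow \cite[\S\S1.5--1.6]{Wal} and \cite{SS} in outline. Other proofs of additivity are known for Waldhausen categories \cite{Gra} and, through span categories, for stable $\infty$-categories \cite{Nine,HLS}. They work in an ambient category with pushouts along arbitrary maps, which an ECGW category does not provide.

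\section{Categorical preliminaries}

This section recalls the axioms and develops the few facts about diagrams that we need. All categories are small.

\subsection{ECGW categories}

A double category has a category $\M$ of \textbf{m-morphisms} ($\mto$), a category $\E$ of \textbf{e-morphisms} ($\eto$) on the same objects, and \textbf{squares} $\sq{A}{B}{A'}{B'}$ that compose in both directions. In this notation arrows point right and down, the rows are m-morphisms, and the columns are e-morphisms. We use the same brackets for commutative squares in $\M$ or $\E$. ``Dually'' means with $\M$ and $\E$ exchanged. The double category has \textbf{shared isomorphisms} if the isomorphisms of $\M$ and $\E$ are identified, and a boundary with two parallel invertible sides bounds a square, and then a unique one, exactly when it commutes.

\begin{defn}[{\cite[\S3.2]{SS}}]
An \textbf{ECGW category} $\C$ is a double category with shared isomorphisms and the following data.
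\begin{itemize}
\item Each of $\M$ and $\E$ has a class of pullback squares, called \textbf{good}. It is closed under pasting and contains every commutative square in which a side leaving the initial vertex is invertible. As in \cite{SS}, a good square may be read in either direction.
\item The \textbf{kernel} $k$ is an equivalence from the category of e-morphisms and squares to the category of m-morphisms and good squares, commuting with the codomain functors to $\M$. The \textbf{cokernel} $c$ is an equivalence of the dual kind.
\end{itemize}
These satisfy the following axioms.
\begin{itemize}
\item[(Z)] $\M$ and $\E$ have a common initial object $\varnothing$.
\item[(M)] Every m-morphism and every e-morphism is monic.
\item[(D)] A square induces an isomorphism on kernels if and only if it induces one on cokernels. Such a square is \textbf{distinguished}.
\item[(K)] For each $f\colon A\mto C$ there is a distinguished square $\sq{\varnothing}{B}{A}{C}$ with bottom side $f$ and right side $c(f)$, and dually.
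\item[(PBL)] If the right and outer boundaries of $\left[\begin{smallmatrix}A&B&C\\A'&B'&C'\end{smallmatrix}\right]$ bound squares, so does the left one, and dually.
\item[(PO)] Every span $\bar A\leftarrowtail A\mto C$ can be completed to a good square.
\item[($\star$)] Among these completions there is an initial one, $\sq{A}{C}{\bar A}{C\star_A\bar A}$. It induces isomorphisms on cokernels in both directions.
\item[(POL)] If $\left[\begin{smallmatrix}A&C&C'\\\bar A&C\star_A\bar A&D\end{smallmatrix}\right]$ commutes in $\M$ and its outer square is good, then its right square is good.
\end{itemize}
The duals of ($\star$) and (POL) are required for those spans in $\E$ that have a good completion. We meet such spans only in Remark~\ref{agree}.
\end{defn}

Fix an ECGW category $\C$. An \textbf{extension} $X=(A,C,B)$ is a pair $A\mto C\efrom B$ belonging to a distinguished square $\sq{\varnothing}{B}{A}{C}$. We also write $C/A$ for $B$.

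\begin{lemma}\label{basic}
The following statements and their duals hold.
\begin{enumerate}
\item A pair $f\colon A\mto C$, $g\colon B\eto C$ is an extension if and only if $f\cong k(g)$ over $C$. In an extension, $f$ is invertible if and only if $B$ is initial.
\item Given extensions $(A,C,B)$ and $(A',C',B')$, an m-morphism $C\mto C'$ extends to a good square $\sq{A}{A'}{C}{C'}$ if and only if it extends to a square $\sq{B}{B'}{C}{C'}$. Both are then unique.
\end{enumerate}
\end{lemma}

\begin{proof}
By essential surjectivity, $1_A$ is isomorphic to the kernel of some e-morphism. Applying $k$ to the square that (K) gives for this e-morphism shows that $k(\varnothing\eto A)$ is invertible. So applying $k$ to the square of any extension identifies $f$ with $k(g)$. The converse is (K). In particular $(A,A,\varnothing)$ is an extension, and each half of an extension determines the other, which proves (1). Part (2) follows from (M) and the full faithfulness of $k$.
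\end{proof}

In particular, a square is determined by its boundary.

\subsection{Diagrams}

A \textbf{diagram} of shape $\D$ is a double functor $\D\to\C$. An \textbf{m-transformation} $A\mto C$ is a family of m-morphisms $A_d\mto C_d$ that commutes with the m-morphisms of $\D$ and forms squares with its e-morphisms. It is \textbf{good} if the commutative squares in question are good. We reserve the name \textbf{m-morphism of diagrams} for good m-transformations, and make the dual definitions. Squares, distinguished squares and extensions of diagrams consist of transformations that have the property pointwise. By Lemma~\ref{basic}(2), the constant diagram $\varnothing$ is initial for both kinds of transformation.

Axioms (M) and (PBL) give a \emph{cancellation rule}: if one m-transformation factors pointwise through another with the same codomain, the factorization is an m-transformation, and dually.

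\begin{lemma}\label{cokernel}
An m-transformation $A\mto C$ is good if and only if it belongs to an extension of diagrams $(A,C,B)$, and dually. The extension is unique up to unique isomorphism.
\end{lemma}

\begin{proof}
If the extension exists, goodness follows from Lemma~\ref{basic}(2) and (M). Conversely, put $B_d=C_d/A_d$. By Lemma~\ref{basic}(2) and its dual, each m- or e-morphism from $d$ to $d'$ induces a unique one from $B_d$ to $B_{d'}$ compatible with the maps to $C$. Uniqueness makes this functorial. Given a square $\sq{a}{b}{a'}{b'}$ in $\D$, place the boundary $\sq{B_a}{B_b}{B_{a'}}{B_{b'}}$ above the square $\sq{B_{a'}}{B_{b'}}{C_{a'}}{C_{b'}}$. The outer boundary is that of the composite of the squares $\sq{B_a}{B_b}{C_a}{C_b}$ and $\sq{C_a}{C_b}{C_{a'}}{C_{b'}}$. So the upper one bounds a square by (PBL).
\end{proof}

\begin{defn}
The double category $\cS_n$ has objects $(i,j)$ for $0\le i\le j\le n$, morphisms $(i,j)\mto(i,k)\efrom(j,k)$ for $i\le j\le k$, and one square on each possible boundary. A \textbf{staircase} of size $n$ is a diagram $X$ of shape $\cS_n$ with $X_{ii}=\varnothing$ whose squares are distinguished.
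\end{defn}

The last condition is equivalent to asking that each $(X_{ij},X_{ik},X_{jk})$ be an extension, since then both e-sides of $\sq{X_{jk}}{X_{jl}}{X_{ik}}{X_{il}}$ have kernel $X_{ij}$. We identify extensions with staircases of size $2$, and write $f_A,f_C,f_B$ for the components of a transformation $f$ of extensions. By Lemma~\ref{basic}(2), $f_C$ determines $f$.

\begin{lemma}[$3\times3$]\label{nine}
Every m- or e-transformation between staircases in $\C$ is good, and its cokernel or kernel is a staircase.
\end{lemma}

\begin{proof}
By duality and the description above, it suffices to treat an m-transformation of extensions $(A,C,B)\mto(A',C',B')$. It is good by Lemma~\ref{basic}(2). Let $A''\mto C''\efrom B''$ be its cokernel. Applying $c$ to the squares $\sq{A''}{C''}{A'}{C'}$ and $\sq{B}{B'}{C}{C'}$ exhibits both $C''/A''$ and $B''$ as the pullback of $C''\eto C'\efrom B'$. So they agree over $C''$.
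\end{proof}

Thus a transformation between extensions of diagrams is good exactly when its three components are.

\begin{lemma}\label{five}
Let $f\colon(A,C,B)\mto(A',C',B')$ be an m-transformation between extensions of diagrams, with $f_A$ invertible. Then $\sq{B}{B'}{C}{C'}$ is distinguished. If $f_B$ is good, then $f_C$ is good, with cokernel $B'/B\eto B'\eto C'$. If $f_B$ is invertible, so is $f_C$.
\end{lemma}

\begin{proof}
The square induces $f_A$ on kernels, so it is distinguished. By (D), the composite $B'/B\eto C'$ is pointwise a cokernel of $f_C$. Apply Lemmas~\ref{cokernel} and \ref{basic}(1).
\end{proof}

The pushout axioms enter our proofs only through the next statement. For objects of $\C$ it restates (PO) and ($\star$). We prove it for diagrams in Appendix~\ref{appendix}.

\begin{prop}\label{pushout}
Let $X=(A,C,B)$ be an extension of $\D$-diagrams and $a\colon A\mto\bar A$ an m-morphism. There is an m-morphism of extensions $\eta\colon X\mto a_*X=(\bar A,\bar C,B)$, with $\eta_A=a$ and $\eta_B=1$, such that every m-morphism of extensions $f\colon X\mto Y$ with $f_A=a$ equals $g\eta$ for a unique m-morphism $g$ with $g_A=1$.
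\end{prop}

\subsection{Homotopical tools}

A natural transformation induces a homotopy on classifying spaces, so a functor with an adjoint is a homotopy equivalence. We also use the following standard results. Spaces are simplicial sets or their realizations.
\begin{itemize}
\item[(A)] A functor $F$ is a homotopy equivalence if all the comma categories $F/y$ are contractible \cite[Theorem A]{Qui}.
\item[(R1)] A levelwise homotopy equivalence of simplicial spaces realizes to a homotopy equivalence \cite[Theorem B.2]{BF}.
\item[(R2)] A levelwise homotopy cartesian square of levelwise connected simplicial spaces realizes to a homotopy cartesian square \cite[Theorem B.4]{BF}.
\end{itemize}

\section{The $S_\bullet$- and $Q$-constructions}

We now define $K$-theory for classes of diagrams, and replace the $S_\bullet$-construction by a category.

\begin{defn}
Let $\X$ be a class of $\D$-diagrams containing $\varnothing$. It is \textbf{closed} if, whenever the middle term and one end of an extension lie in $\X$, the other end is isomorphic to a member of $\X$. It has \textbf{2-out-of-3} if, in addition, the middle term of an extension with both ends in $\X$ is isomorphic to a member of $\X$.

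We write $S_n\X$ for the class of $\D\times\cS_n$-diagrams that are staircases in the second variable and have entries in $\X$, and $s_\bullet\X$ for the simplicial set $n\mapsto S_n\X$. For $\A,\B\subseteq\X$, the class $E(\A,\X,\B)\subseteq S_2\X$ consists of the extensions with first term in $\A$ and last term in $\B$.
\end{defn}

A full ECGW subcategory of $\C$ inherits $\varnothing$, $k$ and $c$, so its objects form a closed class. If $\A$, $\X$ and $\B$ are closed, so are $S_n\X$ and $E(\A,\X,\B)$, by Lemma~\ref{nine}.

\subsection{Adding weak equivalences}

A class of \textbf{acyclic objects} is an isomorphism-closed class $\W$ of objects of $\C$ with 2-out-of-3. The pair $(\C,\W)$ is a \textbf{relative ECGW category}. Its \textbf{weak equivalences} are the m-morphisms with cokernel in $\W$ and the e-morphisms with kernel in $\W$.

Let $G_{l,m}$ be the double category freely generated by a grid of squares, $l$ long in the m-direction and $m$ long in the e-direction. Let $w_{l,m}\X$ be the class of $\D\times G_{l,m}$-diagrams with entries in $\X$ that send the morphisms of the grid to pointwise weak equivalences.

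\begin{lemma}\label{grids}
If $\X$ is closed, or has 2-out-of-3, then the same is true of $w_{l,m}\X$.
\end{lemma}

\begin{proof}
In an extension of grids, each morphism of $G_{l,m}$ gives pointwise a transformation of extensions. By Lemma~\ref{nine}, the cokernels or kernels of its three components form an extension. So if two components are weak equivalences, the third is too.
\end{proof}

Let $\Y$ be a closed class of objects, extensions or iterated staircases in $\C$. The double category $wS_n\Y$ has objects $S_n\Y$, the transformations that are pointwise weak equivalences, and pointwise squares. Its realization is that of the bisimplicial set of its grids. A grid of staircases is the same thing as a staircase of grids, so
\begin{equation}\label{nerve}
|wS_\bullet\Y|=\bigl|(l,m)\mapsto s_\bullet w_{l,m}\Y\bigr|.
\end{equation}
We put $K(\C,\W)=\Omega|wS_\bullet\C|$, and write $K(\C)$ when $\W$ consists of the initial objects.

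\begin{rmk}\label{agree}
This is the construction of \cite[\S5]{SS}. There, morphisms of $S_n\Y$ must also have naturality squares that are good in $\Y$, but this condition is automatic. The squares are pointwise good by Lemma~\ref{nine}. A square $\sq{A}{C}{A'}{C'}$ of m-transformations of staircases is called good in \cite{SS} if it is pointwise good and the naturality squares of $C\star_AA'\mto C'$, the ``southern squares'', are good. If it is pointwise good, the induced $B=C/A\mto B'=C'/A'$ is a transformation of staircases, so it has a cokernel. By Lemma~\ref{five}, $C\star_AA'\mto C'$ is pointwise the kernel of the e-morphism $B'/B\eto B'\eto C'$. It is therefore good by Lemma~\ref{cokernel} and (M). Squares of e-transformations are dual, and iterated staircases follow by induction.
\end{rmk}

\subsection{Comparison with the $Q$-construction}

Let $\X$ be a closed class of diagrams.

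\begin{lemma}\label{fill}
The following completions, and their duals, exist in $\X$ and are unique up to unique isomorphism.
\begin{enumerate}
\item A string of m-morphisms $\varnothing=X_0\mto\cdots\mto X_n$ extends to a staircase with $X_{0j}=X_j$.
\item A pair of morphisms $X\eto Y\mto Z$ extends to a distinguished square of morphisms $\sq{X}{Y'}{Y}{Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Row $i$ must be the cokernel of the m-morphism from the constant string at $X_i$ to $X_i\mto\cdots\mto X_n$, and Lemma~\ref{cokernel} provides it. The square $\sq{X_{ij}}{X_{ik}}{X_j}{X_k}$ induces the identity of $X_i$ on kernels. By (D), $X_{jk}\eto X_k$ factors pointwise through $X_{ik}$, and the factorization is a cokernel of $X_{ij}\mto X_{ik}$. These factorizations are e-transformations between the rows by the cancellation rule. They compose correctly by (M).

(2) Let $L$ be the kernel of $X\eto Y$, and apply (1) to $\varnothing\mto L\mto Y\mto Z$. In any solution $Y'\eto Z$ has kernel $L$, which gives uniqueness.
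\end{proof}

As in \cite{Qui,CZ}, this defines a category $Q\X$ with objects $\X$. A morphism $X\to Z$ is a pair of morphisms $X\mto Y\eto Z$ in $\X$, up to isomorphism of $Y$. Composition exchanges the two middle arrows using Lemma~\ref{fill}(2), and is associative because distinguished squares paste. Morphisms of both kinds give morphisms of $Q\X$, and distinguished squares commute there.

\begin{prop}\label{SQ}
There is a homotopy equivalence $|s_\bullet\X|\to|Q\X|$, natural for inclusions of classes and restriction of diagrams.
\end{prop}

\begin{proof}
The edgewise subdivision $T$ of $s_\bullet\X$ has the same realization as $s_\bullet\X$ \cite[Appendix 1]{Seg}. Its $n$-simplices are staircases indexed by $\bar n<\dots<\bar0<0<\dots<n$. The entries $X_{\bar\imath j}$ form a grid of distinguished squares, whose diagonal $X_{\bar00}\to\dots\to X_{\bar nn}$ is a string in $Q\X$. This defines a natural map from $T$ to the nerve of $Q\X$, bijective on vertices.

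Every string lifts to $T$. Choose representatives of its morphisms and fill in the grid by Lemma~\ref{fill}(2) and its dual. The dual of Lemma~\ref{fill}(1), applied to the column $(X_{\bar\imath0})_i$, supplies the rest of the row $\bar n$. Then Lemma~\ref{fill}(1) extends this row to a staircase, which contains the grid because its squares are distinguished. Each step is forced, so the lift is unique up to a unique isomorphism fixing the $X_{\bar\imath i}$.

Every other entry $X_{ab}$ with $a<b$ belongs to exactly one edge $\{i<j\}$ of the simplex, and can be replaced by any isomorphic member of $\X$. Hence lifts of a simplex correspond bijectively to independent choices of lifts of its edges. The map therefore has the right lifting property against each $\partial\Delta^n\subseteq\Delta^n$, so it is a trivial Kan fibration.
\end{proof}

\section{The Additivity Theorem}

Our goal in this section is the following statement. It contains the theorem of the introduction, since full ECGW subcategories are closed.

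\begin{thm}[Additivity]\label{additivity}
Let $(\C,\W)$ be a relative ECGW category, and let $\A$ and $\B$ be closed classes of objects. Then $(A,C,B)\mapsto(A,B)$ induces a homotopy equivalence
\[wS_\bullet E(\A,\C,\B)\to wS_\bullet\A\times wS_\bullet\B.\]
\end{thm}

We first prove a version for diagrams, with no weak equivalences.

\begin{thm}\label{main}
Let $\X$ be a class of diagrams with 2-out-of-3, and let $\A,\B\subseteq\X$ be closed. Then $s_\bullet E(\A,\X,\B)\to s_\bullet\A\times s_\bullet\B$ is a homotopy equivalence.
\end{thm}

\begin{proof}
Write $E=E(\A,\X,\B)$. By Proposition~\ref{SQ} and (A), it suffices to contract the comma category $\K$ of $QE\to Q\A\times Q\B$ over an object $(M,N)$. Its objects are triples $(X,u,v)$, with $X=(A,C,B)$ in $E$, $u\colon A\to M$ in $Q\A$, and $v\colon B\to N$ in $Q\B$. Let $\K'$ be the full subcategory on which $u$ is an e-morphism.

\smallskip
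\emph{The inclusion $\K'\subseteq\K$ has a left adjoint.}
Given $(X,u,v)$, write $u$ as $a\colon A\mto\bar A$ followed by $e\colon\bar A\eto M$. Since $\X$ has 2-out-of-3, we may take the extension $a_*X$ of Proposition~\ref{pushout} to lie in $E$. We claim that
\[\eta\colon(X,u,v)\to(a_*X,e,v)\]
is universal among morphisms to objects $(X',e',v')$ of $\K'$.

Represent such a morphism by $f\colon X\mto Y$ followed by $p\colon Y\eto X'$. Then $f_A$ followed by $e'p_A$ represents $u$. So we can choose the representative with
\[f_A=a,\qquad e'p_A=e.\]
Likewise, a morphism from $(a_*X,e,v)$ to $(X',e',v')$ has a representative $g\colon a_*X\mto Y$, $p\colon Y\eto X'$ with
\[g_A=1,\qquad e'p_A=e.\]
In both cases the representative is unique up to an isomorphism of $Y$, whose first component is $1_{\bar A}$ because $e$ is monic. For each $p$, Proposition~\ref{pushout} says that $g\mapsto f=g\eta$ is a bijection. It commutes with these isomorphisms, and it respects the condition of lying over $N$ because $\eta_B=1$. This proves the claim.

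\smallskip
\emph{The category $\K'$ is contractible.}
Define $q\colon\K'\to Q\B/N$ and $\sigma\colon Q\B/N\to\K'$ by
\[q(X,e,v)=(B,v),\qquad\sigma(B,v)=\bigl((\varnothing,B,B),\ \varnothing\eto M,\ v\bigr).\]
The e-morphisms $(\varnothing,B,B)\eto(A,C,B)$, with components $\varnothing\eto A$, $B\eto C$ and $1_B$, lie over $(M,N)$. We claim that they form a natural transformation $\sigma q\Rightarrow1$.

A morphism of $\K'$ is an m-morphism $f$ followed by an e-morphism. Here $f_A$ is invertible, since it is the m-part of an e-morphism to $M$. Naturality for an e-morphism $X\eto X'$ is the commutativity of $\sq{B}{B'}{C}{C'}$ in $\E$. For an m-morphism $f\colon X\mto X'$ with $f_A$ invertible, the naturality square has components
\[\begin{bmatrix}\varnothing&\varnothing\\A&A'\end{bmatrix},\qquad
\begin{bmatrix}B&B'\\C&C'\end{bmatrix},\qquad
\begin{bmatrix}B&B'\\B&B'\end{bmatrix}.\]
On kernels these induce $f_A$, $f_A$ and $1_\varnothing$. So the square is distinguished, and commutes in $QE$.

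The identity of $\K'$ is therefore homotopic to a functor that factors through $Q\B/N$, which has a terminal object.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{additivity}]
By \eqref{nerve}, the map is given in bidegree $(l,m)$ by
\[s_\bullet E(w_{l,m}\A,\,w_{l,m}\C,\,w_{l,m}\B)\to s_\bullet w_{l,m}\A\times s_\bullet w_{l,m}\B.\]
This is a homotopy equivalence by Lemma~\ref{grids} and Theorem~\ref{main}. Apply (R1).
\end{proof}

The next two sections use additivity in the following form.

\begin{cor}\label{split}
In Theorem~\ref{main}, suppose that every staircase in $\X$ is the middle term of a staircase in $E=E(\A,\X,\B)$, unique up to an isomorphism fixing the middle term. Then both maps
\[s_\bullet\X\leftarrow s_\bullet E\to s_\bullet\A\times s_\bullet\B\]
are homotopy equivalences. They identify the inclusions of $s_\bullet\A$ and $s_\bullet\B$ in $s_\bullet\X$ with the inclusions of the factors.
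\end{cor}

\begin{proof}
Objects and morphisms of the $Q$-construction are represented by staircases of sizes $1$ and $3$, and a transformation of extensions is determined by its middle component. So the hypothesis makes $QE\to Q\X$ an equivalence of categories. The inclusions lift to $E$ by $A\mapsto(A,A,\varnothing)$ and $B\mapsto(\varnothing,B,B)$.
\end{proof}

\section{Delooping}

We now run Waldhausen's path space argument \cite[\S1.5]{Wal}. It requires one more closure property.

\begin{lemma}\label{middle}
If $\X$ has 2-out-of-3, so does $S_n\X$.
\end{lemma}

\begin{proof}
We know that $S_n\X$ is closed. Let $Z=(P,Y,R)$ be an extension with $P,R\in S_n\X$. Up to isomorphism, the entries of $Y$ lie in $\X$ and $Y_{jj}=\varnothing$. To see that $Y$ is a staircase, work pointwise. By Lemma~\ref{nine}, the kernel of $Z_{jk}\eto Z_{ik}$ is an extension $(P_{ij},L,R_{ij})$. The square $\sq{\varnothing}{Z_{jk}}{Z_{ij}}{Z_{ik}}$ induces on kernels a transformation $Z_{ij}\mto(P_{ij},L,R_{ij})$ that is the identity on both ends. It is invertible by Lemma~\ref{five}, so $(Y_{ij},Y_{ik},Y_{jk})$ is an extension.
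\end{proof}

\begin{thm}[Delooping]\label{delooping}
For a relative ECGW category $(\C,\W)$ and $k\geq1$, the canonical map $|wS_\bullet^k\C|\to\Omega|wS_\bullet^{k+1}\C|$ is a homotopy equivalence. Thus $K(\C,\W)$ is the zeroth space of a connective $\Omega$-spectrum.
\end{thm}

\begin{proof}
Let $\X$ have 2-out-of-3. In $S_{n+1}\X$, let $\A\cong\X$ be the image of $S_1\X$ under $s_1^n$, and let $\B\cong S_n\X$ be the image of $s_0$. Each $X\in S_{n+1}\X$ is the middle term of an extension $A\mto X\efrom s_0d_0X$ with $A\in\A$. It is given by $(X_{01},X_{0j},X_{1j})$ at $(0,j)$ for $j\geq1$, and by $(\varnothing,X_{ij},X_{ij})$ elsewhere. Up to isomorphism this is the only choice with ends in $\A$ and $\B$, since $d_0A=\varnothing$ forces $d_0B\cong d_0X$. The same holds for staircases of such $X$, on replacing $\X$ by $S_p\X$. By Lemma~\ref{middle} and Corollary~\ref{split},
\[s_\bullet\X\to s_\bullet S_{n+1}\X\xrightarrow{d_0}s_\bullet S_n\X\]
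is equivalent to a product fibration.

Take $\X=S_{n_2}\cdots S_{n_k}w_{l,m}\C$, which has 2-out-of-3 by Lemmas~\ref{grids} and \ref{middle}. Each $s_\bullet$ has a single vertex, so (R2) gives a homotopy fiber sequence
\[|wS^k_\bullet\C|\to|wS^k_\bullet S_{\bullet+1}\C|\to|wS^{k+1}_\bullet\C|.\]
The middle term is a simplicial path space, so it is homotopy equivalent to $|wS^k_\bullet S_0\C|=*$ \cite[Lemma 1.5.1]{Wal}. The spectrum is connective because all the deloopings are connected.
\end{proof}

\section{The Fibration and Localization Theorems}

In this section $\V\subseteq\W$ are classes of acyclic objects in $\C$, with weak equivalences $v$ and $w$.

\begin{thm}[Fibration]\label{fibration}
The maps $K(\W,\V)\to K(\C,\V)\to K(\C,\W)$ form a homotopy fiber sequence of spaces and of spectra.
\end{thm}

The splitting of grids in the next proof comes from \cite[\S8]{SS}. We need it only for $s_\bullet$, which lets us avoid the quadruple categories and the Swallowing Lemma used there.

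\begin{prop}\label{cartesian}
The left and outer squares below are homotopy cartesian.
\[\begin{tikzcd}
s_\bullet\W\rar\dar&vS_\bullet\W\rar\dar&wS_\bullet\W\dar\\
s_\bullet\C\rar&vS_\bullet\C\rar&wS_\bullet\C
\end{tikzcd}\]
\end{prop}

\begin{proof}
The outer square is the case $\V=\W$ of the left one. By \eqref{nerve} and (R2), it suffices to show that both squares below are homotopy cartesian for all $l$ and $m$.
\[\begin{tikzcd}
s_\bullet\W\rar\dar&s_\bullet v_{0,m}\W\rar\dar&s_\bullet v_{l,m}\W\dar\\
s_\bullet\C\rar&s_\bullet v_{0,m}\C\rar&s_\bullet v_{l,m}\C
\end{tikzcd}\]
Let $\Y$ be $\W$ or $\C$, and index grids by $(i,j)$, with $i$ the m-direction. The class $\X=v_{l,m}\Y$ contains two closed classes: the class $\A\cong v_{0,m}\Y$ of grids constant in $i$, and the class $\B$ of grids $B$ with entries in $\V$ and all $B_{0j}=\varnothing$.

A staircase in $\X$ is a grid $(X_{ij})$ of staircases. The maps $X_{0j}\mto X_{ij}$ form an m-transformation out of a grid constant in $i$. It is good along the staircases by Lemma~\ref{nine}, and along $i$ because those naturality squares begin with an identity. Its cokernel is a grid of staircases with entries in $\V$. We obtain a staircase in $E(\A,\X,\B)$ with the given middle term. It is unique up to isomorphism, since $B_{0j}=\varnothing$ forces $A_{0j}\cong X_{0j}$.

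By Corollary~\ref{split}, the map $s_\bullet v_{0,m}\Y\to s_\bullet v_{l,m}\Y$ is equivalent, naturally in $\Y$, to the inclusion of the first factor in $s_\bullet v_{0,m}\Y\times s_\bullet\B$. As $\B$ does not depend on $\Y$, the right square is homotopy cartesian. The left square is treated in the same way, using the kernels of $X_{00}\eto X_{0j}$ and exchanging the roles of $\A$ and $\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibration}]
The spaces in the statement of Proposition~\ref{cartesian} are connected. Comparing vertical homotopy fibers shows that its right square is homotopy cartesian too. Every morphism in $\W$ is in $w$. So for fixed $n$ and $m$, the simplicial set $l\mapsto S_nw_{l,m}\W$ is the nerve of a category with initial object $\varnothing$. Hence $|wS_\bullet\W|$ is contractible, and
\[|vS_\bullet\W|\to|vS_\bullet\C|\to|wS_\bullet\C|\]
is a homotopy fiber sequence. Looping gives the statement for spaces. The right square is the first delooping of a square of connective $\Omega$-spectra, by Theorem~\ref{delooping}, so that square is homotopy cartesian as well.
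\end{proof}

\begin{cor}[Localization]\label{localization}
If a full ECGW subcategory $\A\subseteq\C$ is closed under kernels, cokernels and extensions, then $K(\A)\to K(\C)\to K(\C,\A)$ is a fiber sequence of spectra.
\end{cor}

\begin{proof}
Take $\W=\A$, and let $\V$ be the class of initial objects, which has 2-out-of-3 by Lemma~\ref{basic}(1).
\end{proof}

\appendix

\section{Functoriality of pushouts}\label{appendix}

It remains to prove Proposition~\ref{pushout}. We treat a point, a single m-morphism $\bH=G_{1,0}$, and a single e-morphism $\bV=G_{0,1}$; the general case is then formal. Recognizing pushouts by their cokernels, and the use of (POL) in Step 2, are ideas from \cite[Appendix A]{SS}.

Whenever the proposition holds for a shape $\D$, so does the following stronger statement about m-morphisms of extensions of that shape. It is the usual passage from weakly cocartesian to cocartesian arrows.
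\begin{itemize}
\item[$(*)$] Let $\eta\colon X\mto\bar X$ have $\eta_B$ invertible. Given $f\colon X\mto Y$ and an m-morphism $a'$ with $f_A=a'\eta_A$, there is a unique $g\colon\bar X\mto Y$ with $g\eta=f$ and $g_A=a'$.
\end{itemize}
Indeed, the comparison $(\eta_A)_*X\mto\bar X$ is invertible by Lemma~\ref{five}, so $\eta$ has the universal property of the proposition. For the same reason, so does the composite $X\mto\bar X\mto a'_*\bar X$. Thus the $g$ with $g_A=a'$ and the $f$ with $f_A=a'\eta_A$ both correspond bijectively to the m-morphisms $a'_*\bar X\mto Y$ with identity first component.

\begin{proof}[Proof of Proposition~\ref{pushout}]
\emph{Step 1: a point.}
Put $\bar C=C\star_A\bar A$. By ($\star$), we may take $B$ as the cokernel of $\bar A\mto\bar C$. Let $Y=(\bar A,C',B')$. By Lemma~\ref{basic}(2), an $f$ as in the statement amounts to a good square $\sq{A}{C}{\bar A}{C'}$, and a $g$ amounts to an m-morphism $\bar C\mto C'$ under $\bar A$. So the universal property is that of ($\star$).

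\smallskip
\emph{Step 2: the shape $\bH$.}
Now $X$ is a transformation $X_0\mto X_1$ of extensions in $\C$, and $a$ is a good square. Form $\eta_i\colon X_i\mto\bar X_i$ by Step 1. By $(*)$ for a point, $\bar A_0\mto\bar A_1$ extends uniquely to $\bar X_0\mto\bar X_1$ commuting with the $\eta_i$. The commutative diagrams
\[\begin{bmatrix}A_0&A_1&C_1\\\bar A_0&\bar A_1&\bar C_1\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}A_0&C_0&C_1\\\bar A_0&\bar C_0&\bar C_1\end{bmatrix}\]
have the same outer square. The first shows that it is good, and (POL) applied to the second shows that $\eta_C$ is good. So $\eta$ is an m-morphism. Given $f$, Step 1 gives unique components $g_0$ and $g_1$. They form a transformation by the uniqueness in $(*)$. Since $g_A=1$ and $g_B=f_B$ is good, $g$ is good by Lemma~\ref{five}.

\smallskip
\emph{Step 3: the shape $\bV$.}
An extension of $\bV$-diagrams is an e-transformation between two extensions in $\C$, and m-morphisms between these are termwise squares. An extension of $\bH$-diagrams is an m-transformation between two extensions in $\C$, and m-morphisms between these are termwise good squares. By Lemma~\ref{nine}, and Lemma~\ref{cokernel} for the shape $\cS_2\times\bH$, termwise kernels and cokernels are inverse equivalences between these two categories. On each term, this is the equivalence $k$ from $\bV$-diagrams to $\bH$-diagrams. Since the terms of an extension can be replaced by isomorphic ones, the result transfers from Step 2.

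\smallskip
\emph{Step 4: any shape.}
Form $\eta_d\colon X_d\mto\bar X_d$ for each object $d$. By $(*)$ for a point, the pushouts of Steps 2 and 3 agree pointwise with these, up to unique isomorphism. So each m- or e-morphism from $d$ to $d'$ induces a transformation of the same kind from $\bar X_d$ to $\bar X_{d'}$. It is the unique one that extends the given map from $\bar A_d$ to $\bar A_{d'}$ and makes $(\eta_d,\eta_{d'})$ an m-morphism, by $(*)$ for $\bH$ or $\bV$. Uniqueness makes this assignment functorial.

A square in $\D$ gives an m-morphism between the restrictions of $X$ to its two e-sides, and likewise for $\bar A$. By $(*)$ for $\bV$, it gives an m-morphism between the corresponding restrictions of $\bar X$, that is, a square. Its m-sides are the ones already defined, by the uniqueness in $(*)$ for a point. Thus $a_*X=\bar X$ is a diagram, and $\eta$ is an m-morphism.

Finally, given $f$, Step 1 gives unique components $g_d$. Steps 2 and 3, applied to each morphism of $\D$, show that they form a good transformation.
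\end{proof}

\end{document}
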